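\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\IExt}{\mathsf{IExt}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Disp}{\mathsf{Disp}}
\newcommand{\BAD}{\mathrm{BAD}}

\title{Explicit Rainbows and Implicit Constant-Probe Search\\ for Exponential Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

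\begin{document}
\maketitle

\begin{abstract}
An implicit search scheme stores $K$ keys in $K$ cells, with no other memory, and locates a query by probing a few cells. Fiat and Naor (SICOMP '93) proved by a probabilistic argument that a constant number of probes suffices for universes of size $2^{\poly(K)}$. Their explicit scheme handles only universes of size $\poly(K)$. The missing object is an explicit \emph{rainbow}, a coloring of tuples in which every set of $K$ keys sees all colors.

We construct such colorings and close this gap. We obtain:
\begin{itemize}
\item A polynomial-time function of eleven $n$-bit strings whose $0.99\kappa$-bit output takes every possible value on $S^{11}$, for every set $S$ of $2^\kappa$ strings with $\kappa\ge c\log n$.
\item For every constant $C$, an explicit implicit search scheme with $O(C)$ probes for universes of size $2^{K^C}$. This matches the non-constructive bound of Fiat and Naor.
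\end{itemize}
The main step shows that four elements of a set suffice to describe a map that shortens $n$-bit strings to $n^{o(1)}$ bits and keeps half the entropy of the set.
\end{abstract}

\section{Introduction}

Dispersers are among the basic objects of pseudorandomness. A disperser is a function that takes many different values whenever its inputs range over large sets, and it has \emph{zero error} if it takes all values. The zero-error property allows one to write information by \emph{choosing} inputs: any desired message is the image of some tuple from the given sets. This makes zero-error dispersers useful for data structures that have no room to write anything down.

The oldest example is the table model of Yao \cite{Yao81}.

\begin{definition}
An \emph{implicit search scheme} for $K$ keys of length $n$ assigns to each $S\subseteq\zo^n$ of size $K$ an ordering of $S$, called the table. Its query algorithm is given $x\in\zo^n$, adaptively probes cells of the table, and either finds $x$ or reports that $x\notin S$. The scheme is \emph{explicit} if the query algorithm is deterministic and runs in time $\poly(n)$, and the table can be built deterministically in time $\poly(n,K)$.
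\end{definition}

Sorting the table gives a scheme with about $\log K$ probes. Using Ramsey's theorem, Yao showed that nothing better is possible when $n$ is sufficiently large in terms of $K$. Fiat and Naor \cite{FN93} showed that the picture is very different for shorter keys, and they tied constant-probe search to the following object.

\begin{definition}[\cite{FN93}]
A \emph{$K$-rainbow} of arity $q$ is a coloring of the sequences of $q$ distinct strings in $\zo^n$, such that every set of $K$ strings contains sequences of all colors. It is explicit if the color can be computed in time $\poly(n)$.
\end{definition}

A rainbow of constant arity with $\poly(K)$ colors lets a constant number of cells simulate a memory word. A random coloring is such a rainbow whenever $n\le K^{C}$ for a constant $C$. Hence constant-probe schemes exist for universes of size $2^{\poly(K)}$ \cite{FN93}, and to our knowledge no larger range is known. The explicit scheme in \cite{FN93}, however, needs $n=O(\log K)$. This left open the problem of matching the probabilistic bound constructively.

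Gabizon and Shaltiel \cite{GS12} approached the problem through zero-error dispersers for a constant number of independent sources, and gave a general way to lengthen the output of such dispersers. In this language, the range $n\le K^C$ asks for entropy $O(\log n)$ and $\Omega(\log n)$ output bits at the same time. Each requirement has been met separately. Following the work of Chattopadhyay and Zuckerman \cite{CZ19}, Li \cite{Li23} constructed two-source extractors for entropy $O(\log n)$. These have constant error, so they yield only constantly many colors. The extractors of \cite{Li15} for a constant number of sources have small error, but need entropy $\log^{2+\eta}n$ for a constant $\eta>0$. The recent low-error two-source extractors of Li \cite{Li26} and of Doron and Goodman \cite{DG26} need entropy polynomial in $n$. See \cite{He26} for recent work on other aspects of Yao's model.

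\subsection{Our Results}

We meet both requirements. The construction uses the fact that, in a rainbow, all inputs come from the same set.

\begin{theorem}\label{thm:disp}
For every constant $\delta\in(0,1)$ there is a constant $c$ such that the following holds for all integers $n\ge2$ and $c\log n\le\kappa\le n$. There is a $\poly(n)$-time function
\[\Disp:(\zo^n)^{11}\to\zo^{\lfloor(1-\delta)\kappa\rfloor}\]
that is surjective on $S^{11}$ for every $S\subseteq\zo^n$ with $|S|\ge2^\kappa$.
\end{theorem}

\begin{theorem}\label{thm:rainbow}
For every integer constant $C\ge1$, all sufficiently large $K$, and $\log K\le n\le K^C$, there is an explicit $K$-rainbow on $\zo^n$ with $K^C$ colors and arity $O(C)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:disp} does not give a disperser for eleven \emph{different} sets. Our proof relies on the first position at which two elements of one set differ.
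\end{remark}

\subsection{Applications to Implicit Search}

\begin{theorem}\label{thm:search}
For every integer constant $C\ge1$, all sufficiently large $K$, and $\log K\le n\le K^C$, there is an explicit implicit search scheme for $K$ keys of length $n$ that makes $O(C)$ probes. The table is built in time $K^{O(C)}$.
\end{theorem}

The table below lists the key lengths for which a constant number of probes is achieved. Its third row is the best explicit bound that we can derive from earlier work.

\begin{table}[H]
\centering
\begin{tabular}{|c||c|c|}
\hline
Scheme & Key length $n$ & Explicit\\\hline
\cite{FN93} & $K^{O(1)}$ & no\\\hline
\cite{FN93} & $O(\log K)$ & yes\\\hline
\cite{FN93} with \cite{GS12,Li15} & $2^{(\log K)^{1/(2+\eta)}}$, any constant $\eta>0$ & yes\\\hline
Theorem~\ref{thm:search} & $K^{O(1)}$ & yes\\\hline
\end{tabular}
\end{table}

\subsection{Technical Overview}

This outline is informal. Let $S$ be a set of $n$-bit strings of entropy $k=\log|S|=\Theta(\log n)$. Suppose a few elements of $S$ describe a map to strings of length $2^{O(\log^2k)}$ under which $S$ keeps half of its entropy. That entropy is then more than polylogarithmic in the new length, so known tools finish the job. The problem is to find the map.

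\subsubsection{Shortening strings with a weak seed}
Hash a string with all the seeds of a lossless expander, and call the results rows. A correlation breaker, driven by a second weak source, assigns the rows to bins so that most rows are almost $t$-wise independent. We keep only the least loaded bin. For a large constant $t$, this shortens strings from $2^a$ to $2^{a/100}$ bits at a cost of one bit of entropy. The second source, which we call the seed, needs only $O(a)$ bits of entropy.

This step assembles known ideas. The lightest bin protocol is due to Feige \cite{Fei99}, and Li \cite{Li13,Li15} applied it to almost $t$-wise independent rows. We obtain the independence by using the index of a row as its advice, as in \cite{LZ24}, together with the bad-seed argument of \cite{CZ19}.

Repeating the step would give the map we want, and the entropy requirements form a geometric series. But there are about $\log\log n$ repetitions, and each needs a fresh seed.

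\subsubsection{Finding seeds inside one string}
Longer and longer prefixes of one string can serve as fresh seeds, if we cut the string at the right places. We do not know those places, and naming a single one costs $\log n$ bits. Searching a tree of intervals for a block structure goes back to \cite{BRSW12,Coh16}. We use two other devices.

First, we try all short descriptions of an early cut relative to a later cut, and concatenate the results. The next seed condenses the concatenation, so wrong guesses do not accumulate. Second, we name the last cut by a \emph{pair} of strings. As in the stepping-up lemma \cite{EHR65}, we look at the first position where they differ, and we round it to a dyadic interval.

The analysis follows how much information each dyadic interval carries. If no interval carries much, there are enough cuts to condense all the way. Otherwise we stop just before a heavy interval and fix the prefix up to that point. Many strings share this prefix and differ inside the interval. Any two of them describe the same map, so the pair is still available for later use.

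\subsubsection{Two pairs take turns}
The set from which the pair is chosen has now lost entropy while its strings are as long as before. It cannot shorten itself, because it depends on the seeds that it has supplied. We therefore keep two pairs, and each shortens the strings of the other. The entropy left to one pair stays proportional to the logarithm of the length that it has just given to the other pair. This is exactly the entropy needed in the next turn, so the alternation can run to the end with four strings.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects the results that we cite. Section~\ref{sec:cond} builds condensers with weak seeds, and Section~\ref{sec:four} uses them to shorten a set with four of its elements. We prove Theorems~\ref{thm:disp} and~\ref{thm:rainbow} in Section~\ref{sec:disp} and Theorem~\ref{thm:search} in Section~\ref{sec:search}. Section~\ref{sec:open} lists open problems.

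\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We write $\zo^{\le N}$ for the strings of length at most $N$. Such a string is passed to a subroutine after an injective padding to length $2N$. A \emph{dyadic interval} of height $e$ is a set $\{i2^e+1,\dots,(i+1)2^e\}$. For a string $z$ and a dyadic interval $J$ of its positions, $z[J]$ denotes the \emph{prefix} of $z$ that ends at the last position of $J$.

\subsection{Entropy, Extractors and Samplers}
Closeness of distributions refers to statistical distance, and $H_\infty$ is min-entropy. We use a standard fact: if $Y$ takes at most $2^\ell$ values, then fixing $Y$ lowers $H_\infty(X)$ by at most $\ell+\log(1/\eta)$, except with probability $\eta$.

A function $\Ext$ is a \emph{strong $(\kappa,\eps)$-extractor} if $(\Ext(X,Y),Y)$ is $\eps$-close to uniform whenever $H_\infty(X)\ge\kappa$ and the seed $Y$ is uniform and independent of $X$. Seeds can always be lengthened by ignoring bits. If $\kappa$ exceeds the input length, the condition is vacuous and any function will do.

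\begin{theorem}[\cite{GUV09}]\label{thm:ext}
For every constant $\delta>0$ and all $N,\kappa,\eps$, there is an explicit strong $(\kappa,\eps)$-extractor on $N$-bit strings with seed length $O(\log(N/\eps))$ and output length $\lfloor(1-\delta)\kappa\rfloor$.
\end{theorem}

Extractors are samplers \cite{Zuc97}, and we need the following form.

\begin{lemma}\label{lem:samp}
There is an absolute integer constant $c_1$ such that for all $b,\ell\ge1$ and $D=2^{c_1b}$ there is an explicit $\Samp:\zo^{\le2^b}\times[D]\to\zo^\ell$ with the following property. If $B\subseteq[D]\times\zo^\ell$ has density $\beta$, then fewer than $2^{2\ell}$ strings $u$ satisfy $\Pr_j[(j,\Samp(u,j))\in B]>\beta+0.01$.
\end{lemma}
\begin{proof}
Take a strong $(2\ell,0.01)$-extractor with $\ell$ output bits. If there were $2^{2\ell}$ such strings, the test $B$ would contradict extraction from the uniform distribution on them.
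\end{proof}

\subsection{Lossless Expanders}

\begin{theorem}[\cite{GUV09}]\label{thm:exp}
For all $k\le N$ and $\eps>0$ there is an explicit $\Gamma:\zo^N\times\zo^g\to\zo^{O(k+g)}$ with $g=O(\log(N/\eps))$, such that $|\Gamma(T\times\zo^g)|\ge(1-\eps)2^g|T|$ whenever $|T|\le2^k$.
\end{theorem}

We say that $s$ \emph{isolates} $x\in T$ if $\Gamma(x,s)\ne\Gamma(x',s')$ for all $x'\in T\setminus\{x\}$ and all $s'$. By counting, $s$ isolates $x$ for all but a $2\eps$ fraction of the pairs $(x,s)$. We take $c_1$ large enough that $g\le c_1\log N$ when $\eps=10^{-4}$.

\subsection{Correlation Breakers and Three-Source Extractors}
The next statement is the non-affine special case of the affine correlation breaker of Li, in the form given in \cite[Section 2]{LZ24}.

\begin{theorem}[\cite{Li23}]\label{thm:cb}
For every constant $t$ and all $N,r,m,\eps$, there are $\ell=O(r+m+\log(N/\eps))$ and an explicit $\CB:\zo^N\times\zo^\ell\times\zo^r\to\zo^m$ with the following property. Suppose that $(X,X^1,\dots,X^t)$ is independent of $(Y,Y^1,\dots,Y^t)$, that $H_\infty(X)\ge\ell$, and that $Y$ is uniform. Let $j^1,\dots,j^t$ be fixed strings different from $j$. Then $\CB(X,Y,j)$ is $\eps$-close to uniform given $Y$, all the $Y^i$, and all the $\CB(X^i,Y^i,j^i)$.
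\end{theorem}

\begin{theorem}[\cite{Li15}]\label{thm:three}
For $\log^{12}N\le\kappa\le N$ there is an explicit $\IExt:(\zo^N)^3\to\zo^{0.9\kappa}$ whose output is $2^{-\kappa^{\Omega(1)}}$-close to uniform on any three independent sources of min-entropy $\kappa$.
\end{theorem}

\subsection{Global Parameters}\label{sec:param}
In Sections~\ref{sec:cond} and~\ref{sec:four}, $A$ is a sufficiently large integer constant, $n$ is sufficiently large in terms of $A$, and
\[d_0=\lceil\log n\rceil,\qquad k=80Ad_0,\qquad \tau=\lceil\log^2k\rceil.\]
Thus $\poly(k)=2^{o(\tau)}$, $\tau=o(d_0)$ and $2^{O(\tau)}=n^{o(1)}$. Constants in $O(\cdot)$ do not depend on $A$. Explicit means computable in time $\poly(n)$.

\section{Condensers with Weak Seeds}\label{sec:cond}

\subsection{Selecting Rows}
We first assign rows to bins using a source $v$. The entropy required of $v$ must depend on the number of rows and not on the length of $v$. A standard round of alternating extraction before the correlation breaker achieves this.

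\begin{lemma}\label{lem:bin}
Let $t$ be a constant, $b\le d_0$, $\tau\le r\le c_1d_0$, $m\le r$ and $D=2^r$. There are $\sigma=O(r+b)$, $r'=O(r)$ and an explicit $\Bin:\zo^{\le2^b}\times[D]\times\zo^\sigma\to\zo^m$ such that the following holds.

For every set $V$ of at least $2^{r'}$ strings there is a set $\BAD\subseteq[D]\times\zo^\sigma$ of density at most $0.01$. For $v$ uniform in $V$, and any $t$ or fewer pairs $(j,y)\notin\BAD$ with distinct $j$, the values $\Bin(v,j,y)$ are jointly $tD^{-2t}$-close to uniform.
\end{lemma}

\begin{proof}
Let $\eta=D^{-4t}$, and let $\ell=O(r)$ be a large enough multiple of $r$. In particular $\ell\ge\log(1/\eta)$. Write $y=(y_1,y_2)$ and define
\[(w_1,w_2)=\Ext(v,y_1),\qquad s=\Ext'(y_2,w_1),\qquad \Bin(v,j,y)=\CB(w_2,s,j).\]
Here $|w_1|=|s|=\ell$, $|w_2|=(t+3)\ell$, $|y_1|=\sigma_1=O(r+b)$ and $|y_2|=t\sigma_1+3\ell$. The extractors $\Ext$ and $\Ext'$ are strong, have error $\eta$, and need entropy $r'=2(t+4)\ell$ and $2\ell$ respectively. The function $\CB$ has error $\eta$. The length $\ell$ suffices for the seed of $\Ext'$ because $\log|y_2|=O(\log d_0)\le r$. It also suffices for the seed and the entropy required by $\CB$.

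Fix $j$ and indices $j^1,\dots,j^t\ne j$. Let $Y$ be uniform and let $Y^1,\dots,Y^t$ be arbitrary functions of $Y$. A superscript $i$ marks values computed from $(v,j^i,Y^i)$. We claim that
\begin{equation}\label{eq:cb}
\Bin(v,j,Y)\text{ is $O(\eta)$-close to uniform given $Y$ and all the }\Bin(v,j^i,Y^i).
\end{equation}
In the following steps, distances are averaged over the values that have been fixed.
\begin{enumerate}
\item Fix $Y_1$ and all $Y_1^i$. Then $W=(W_1,W_2)$ and the $W^i$ are functions of $v$, so they are independent of $Y$. Moreover $W$ is $\eta$-close to uniform. At a cost of $\eta$, we change their joint distribution so that $W$ is uniform. Except with probability $\eta$, we have $H_\infty(Y_2)\ge2\ell$.
\item Fix $W_1$ and all $W_1^i$. Then the seed $S=\Ext'(Y_2,W_1)$ and the $S^i$ are functions of $Y$, and $S$ is $O(\eta)$-close to uniform. They are independent of $W_2$ and the $W_2^i$. Except with probability $\eta$, we have $H_\infty(W_2)\ge\ell$.
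\item By Theorem~\ref{thm:cb}, $\CB(W_2,S,j)$ is $O(\eta)$-close to uniform given $S$, the $S^i$ and the other outputs. Once $S$ and the $S^i$ are fixed, all outputs are independent of $Y$. So we may reveal $Y$ as well, which proves \eqref{eq:cb}.
\end{enumerate}

Call $y$ \emph{bad} for $(j,j^1,\dots,j^t)$ if, for some $y^1,\dots,y^t$, the value $\Bin(v,j,y)$ is more than $D^{-2t}$-far from uniform given the $\Bin(v,j^i,y^i)$. Let the functions $Y^i$ pick these witnesses. Then \eqref{eq:cb} shows that the bad $y$ have density $O(\eta D^{2t})=O(D^{-2t})$.

Put $(j,y)$ in $\BAD$ if $y$ is bad for some choice of $j^1,\dots,j^t\neq j$. The density of $\BAD$ is $O(D^{-t})\le0.01$. For pairs outside $\BAD$ with distinct indices, replace the outputs by uniform strings one at a time. Each replacement costs at most $D^{-2t}$.
\end{proof}

From now on, $\theta=1/(200c_1)$ and $t=800c_1$. Apply Lemma~\ref{lem:bin} with $m=\lfloor(1-\theta)r\rfloor$, and place each row $j\in[D]$ in bin $\Bin(v,j,y_j)$. Let $\Sel(v;y_1,\dots,y_D)$ be the set of rows in the least loaded bin, with ties broken lexicographically. It has at most $D/2^m\le2D^\theta$ elements.

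\begin{lemma}\label{lem:sel}
Let $V$ and $\BAD$ be as in Lemma~\ref{lem:bin}. Fix $y_1,\dots,y_D$ and a set $G\subseteq[D]$ with $|G|\ge D/2$, such that $(j,y_j)\notin\BAD$ for all $j\in G$. Then
\[\Pr_{v\in V}[\Sel(v;y_1,\dots,y_D)\cap G\ne\emptyset]\ge0.9.\]
\end{lemma}
\begin{proof}
Let $X$ count the rows of $G$ in a fixed bin, and let $\nu=|G|/2^m\ge D^\theta/2$. If the bins were independent and uniform, the expectation of $(X-\nu)^t$ would be $O(\nu^{t/2})$. This power expands into at most $D^t$ terms. Each is bounded by $1$ in absolute value and depends on at most $t$ rows. So the true expectation is larger by at most $2tD^{-t}\le1$.

Since $t$ is even, $\Pr[X=0]=O(\nu^{-t/2})=O(D^{-2})$. Hence, with probability $1-O(1/D)$, every bin contains a row of $G$.
\end{proof}

\subsection{Two Condensers}
Both condensers take an input $x\in\zo^{2^a}$ and a seed $z\in\zo^{\le2^b}$. The output length of the first depends on the length of the seed, and that of the second depends on the length of the input. A seed $z$ is \emph{good for $T$} if the image of $T$ under the condenser with seed $z$ has size at least $|T|/2$.

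\begin{algorithm}[H]
\caption{$\Cond_1(x,z)$ and $\Cond_2(x,z)$}
\textbf{Input:} $x\in\zo^{2^a}$ and $z\in\zo^{\le2^b}$, where $\tau\le a,b\le d_0$.\\
\textbf{Output:} $2^{\lceil b/100\rceil}$ bits for $\Cond_1$, and $2^{\lceil a/100\rceil}$ bits for $\Cond_2$.\\
\textbf{Subroutines and Parameters:} $\Samp$ is from Lemma~\ref{lem:samp}, and $\Gamma$ is from Theorem~\ref{thm:exp} for sets of size at most $2^k$. For $\Cond_1$, we set $D=2^{c_1b}$ and $\Gamma$ has error $10^{-5}/D$. For $\Cond_2$, we set $D=2^{c_1a}$ and $\Gamma$ has error $10^{-4}$.\par
\medskip\hrule\medskip
$\Cond_1$:
\begin{enumerate}
\item For each $j\in[D]$, let $(y_j,s_j)=\Samp(z,j)\in\zo^\sigma\times\zo^g$.
\item Output the list of values $\Gamma(x,s_j)$ for $j\in\Sel(x;y_1,\dots,y_D)$.
\end{enumerate}
$\Cond_2$:
\begin{enumerate}
\item For each $j\in[D]$, let $y_j=\Samp(x,j)\in\zo^\sigma$, and let $s_j$ be the first $g$ bits of $j$.
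\item Output the list of values $\Gamma(x,s_j)$ for $j\in\Sel(z;y_1,\dots,y_D)$.
\end{enumerate}
\end{algorithm}

Each list has at most $2D^\theta$ entries of $O(k)$ bits, and $D^\theta$ equals $2^{b/200}$ or $2^{a/200}$. So the lists can be encoded injectively in the stated lengths.

\begin{theorem}\label{thm:cond}
There is an absolute constant $C_0\geq 1$ such that the following hold for every $T\subseteq\zo^{2^a}$ with $|T|\le2^k$.
\begin{enumerate}
\item If $|T|\ge2^{C_0b}$, then all but at most $2^{C_0(a+b)}$ seeds of $\Cond_1$ are good for $T$.
\item If $|T|\ge2^{C_0(a+b)}$, then all but at most $2^{C_0a}$ seeds of $\Cond_2$ are good for $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $x\in T$ \emph{succeeds} if some selected row $j$ has a seed $s_j$ that isolates $x$. The list of such an $x$ differs from the list of every other element of $T$. So $z$ is good if half of $T$ succeeds. In both parts, $\sigma+g=O(a+b)$.

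\medskip\noindent\emph{Part 1.} Lemma~\ref{lem:bin} applies with $V=T$, since $r'=O(b)$. Call $s$ \emph{poor} if it fails to isolate more than a $0.01/D$ fraction of $T$. By Markov's inequality, the poor seeds have density at most $0.002$.

By Lemma~\ref{lem:samp}, all but $2^{2(\sigma+g)}$ strings $z$ have the following property: the set $G$ of rows with $(j,y_j)\notin\BAD$ and $s_j$ not poor has size at least $0.97D$. Fix such a $z$. At least a $0.99$ fraction of the $x\in T$ are isolated by $s_j$ for \emph{all} $j\in G$. By Lemma~\ref{lem:sel}, at least a $0.9$ fraction select a row of $G$. Hence at least a $0.89$ fraction succeed.

\medskip\noindent\emph{Part 2.} Here $r'=O(a)$. Let $V$ be any set of at least $2^{r'}$ seeds, and let $\BAD$ be given by Lemma~\ref{lem:bin}. By Markov's inequality, at least a $0.99$ fraction of the $x\in T$ are isolated by $s_j$ in at least $0.98D$ rows. By Lemma~\ref{lem:samp}, all but $2^{2\sigma}\le0.01|T|$ strings $x$ have $(j,y_j)\in\BAD$ in at most $0.02D$ rows.

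For an $x$ with both properties, apply Lemma~\ref{lem:sel} to the rows that isolate $x$ and avoid $\BAD$. It shows that $x$ succeeds for at least a $0.9$ fraction of $z\in V$. So a random pair $(x,z)\in T\times V$ succeeds with probability at least $0.88$, and $V$ contains a good seed. As $V$ was arbitrary, fewer than $2^{r'}$ seeds are not good.
\end{proof}

\section{Condensing a Set with Four of Its Elements}\label{sec:four}

We assume that $A\ge40(C_0+1)$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:four}
There are $L=2^{O(\tau)}$ and an explicit family of maps $\Phi_{x,x',y,y'}:\zo^n\to\zo^L$, indexed by four $n$-bit strings, with the following property. Every $S\subseteq\zo^n$ of size $2^k$ contains $x,x',y,y'$ such that $|\Phi_{x,x',y,y'}(S)|\ge2^{k/2}$.
\end{theorem}

\subsection{A Tree of Condensers}
Fix $100\tau\le d\le a\le d_0$, and put $\lambda_0=\lceil d/100\rceil$. Let $z\in\zo^{2^d}$, let $J\subseteq[2^d]$ be a dyadic interval, and let $\lambda\in[\tau,\lambda_0]$ be an integer. We define
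\[F^z_{J,\lambda}:\zo^{2^a}\to\zo^{2^\lambda}\]
by induction on the height of $J$. All condensers below use the seed parameter $b=d$.
\begin{itemize}
\item If $\lambda=\lambda_0$, let $F^z_{J,\lambda}(x)=\Cond_1(x,z[J])$.
\item If $\lambda<\lambda_0$, concatenate the strings
\[\Cond_2\big(F^z_{J',\lambda'}(x),\,z[J]\big)\]
and pad with zeros. The concatenation runs over all integers $\Delta\ge1$ and $\lambda'\in[\tau,\lambda_0]$ with $\Delta+\lambda'/2\le\lambda$, and over all dyadic $J'\subseteq J$ whose height is $\Delta$ less than that of $J$.
\end{itemize}
There are at most $d^2$ pairs $(\Delta,\lambda')$, and each contributes at most $2^{\Delta+\lceil\lambda'/100\rceil}\le2^{\lambda-\tau/3}$ bits. So the concatenation fits in $2^\lambda$ bits. All the values $F^z_{J,\lambda}(x)$ can be computed bottom-up in time $\poly(n)$. Note that $F^z_{J,\lambda}$ depends on $z$ only through $z[J]$.

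\subsection{One Step}

\begin{algorithm}[H]
\caption{$\Step(z,z',\alpha)$}
\textbf{Input:} Strings $z,z'\in\zo^{2^d}$, and advice $\alpha$ consisting of two bits and integers $e,e',\lambda$.\\
\textbf{Output:} A map $\varphi:\zo^{2^a}\to\zo^{2^{d'}}$, where $d'=\lambda+e-e'$.\\
\textbf{Subroutines and Parameters:} The maps $F^z_{J,\lambda}$ above. The advice is \emph{valid} if $0\le e'\le e\le d$ and $\tau\le\lambda\le d'\le\lambda_0$. If a step below is undefined, $\varphi$ is the zero map.\par
\medskip\hrule\medskip
\begin{enumerate}
\item According to the first bit, let $u$ be the lexicographically smaller or larger of $z,z'$.
\item Find the dyadic interval of height $e$ that contains the first position where $z$ and $z'$ differ. According to the second bit, let $J$ be this interval or the interval of height $e$ immediately to its left.
\item Let $\varphi(x)$ be the concatenation of $F^u_{J',\lambda}(x)$ over all dyadic $J'\subseteq J$ of height $e'$.
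\end{enumerate}
\end{algorithm}

The advice has $O(\log k)$ bits, and it determines $d'$.

\begin{lemma}\label{lem:step}
Let $Z\subseteq\zo^{2^d}$ with $\mu=\log|Z|\ge Aa$. Let $T_1,T_2\subseteq\zo^{2^a}$ with $2^{Ad}\le|T_i|\le2^k$. Then there are valid advice $\alpha$ and a set $Z'\subseteq Z$ with $|Z'|\ge2$ such that:
\begin{enumerate}
\item[(a)] all pairs of distinct $z,z'\in Z'$ give the same map $\varphi=\Step(z,z',\alpha)$;
\item[(b)] $|\varphi(T_i)|\ge|T_i|/2^{d+1}$ for $i=1,2$;
\item[(c)] either $d'=\tau$, or $\log|Z'|\ge\mu d'/(40d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a typical string of $Z$, cut it greedily, and then distinguish two cases.

\medskip\noindent\textbf{A typical string.}
Let $z$ be uniform in $Z$. For a string $w$, put $\iota(w)=-\log\Pr[z\text{ starts with }w]$. Let $p$ be the length of the shortest prefix of $z$ with $\iota\ge\mu/4$. For $0\le e\le d$, let $J_e$ be the dyadic interval of height $e$ containing $p$, and put
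\[w_e=z[J_e],\qquad \iota_e=\iota(w_e).\]
Then $\mu/4\le\iota_0\le\dots\le\iota_d=\mu$.

The prefix $w_0$ determines $p$, and hence all the intervals $J_e$. So if $w$ is a possible value of $w_e$, the event $w_e=w$ is simply the event that $z$ starts with $w$. It follows that, given $w_{e'}$ with $e'<e$, each possible value of $w_e$ has probability $2^{-(\iota_e-\iota_{e'})}$. Therefore, if a set $B$ is determined by $w_{e'}$, then
\begin{equation}\label{eq:fresh}
\Pr\big[w_e\in B\ \text{ and }\ \iota_e-\iota_{e'}\ge\log|B|+\tau\big]\le2^{-\tau}.
\end{equation}

We claim that some $z\in Z$ has all four of the following properties.
\begin{enumerate}
\item[(P1)] $\iota_0\le\mu/2$.
\item[(P2)] Every $w_e$ is a good seed of $\Cond_1$ for $T_1$ and for $T_2$.
\item[(P3)] Let $e'<e$, $\lambda\in[\tau,\lambda_0]$ and $T'=F^z_{J_{e'},\lambda}(T_i)$. If $|T'|\ge2^{2C_0d}$ and $\iota_e-\iota_{e'}\ge(C_0+1)\lambda$, then $w_e$ is a good seed of $\Cond_2$ for $T'$.
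\item[(P4)] For every $e\ge1$, there are at least $2^{\iota_e-\iota_{e-1}-\tau}$ possible values of $w_e$ given $w_{e-1}$.
\end{enumerate}

For (P1), note that $w_0$ extends a string with $\iota<\mu/4$ by one bit. There are at most $2^{\mu/4}$ such strings of each length. So $w_0$ has at most $2^{d+1+\mu/4}$ possible values, and (P1) fails with probability at most $2^{d+1-\mu/4}\le2^{-\tau}$.

For (P2), Theorem~\ref{thm:cond} excludes at most $2^{2C_0a+1}$ seeds. Each of them is a prefix of $z$ with $\iota\ge\mu/4$ with probability at most $2^{-\mu/4}$. So (P2) fails with probability at most $2^{-\tau}$.

For (P3), the set $T'$ is determined by $w_{e'}$. If $|T'|\ge2^{2C_0d}$, then at most $2^{C_0\lambda}$ seeds are not good for it, by Theorem~\ref{thm:cond}. Apply \eqref{eq:fresh} to this set of seeds, using $\lambda\ge\tau$. For (P4), apply \eqref{eq:fresh} to the set of possible values of $w_e$.

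In total there are $O(d^3)$ failure events, each of probability at most $2^{-\tau}$. This proves the claim. Fix such a $z$.

\medskip\noindent\textbf{Greedy cuts.}
Start from $e_0=0$ and $\lambda_0$. Given $(e_\ell,\lambda_\ell)$, let $e_{\ell+1}$ be the least $e\le d$ with $\iota_e-\iota_{e_\ell}\ge(C_0+1)\lambda_\ell$, and set
\[\Delta_\ell=e_{\ell+1}-e_\ell,\qquad
\lambda_{\ell+1}=\min\big\{\lambda_0,\ \max\{\tau,\ \Delta_\ell+\lceil\lambda_\ell/2\rceil\}\big\}.\]
The process ends at the first index $R\le d$ for which no such $e$ exists. We show by induction that
\begin{equation}\label{eq:image}
\big|F^z_{J_{e_\ell},\lambda_\ell}(T_i)\big|\ge|T_i|/2^{\ell+1}\qquad(0\le\ell\le R,\ i=1,2).
\end{equation}
Whenever $\lambda_\ell=\lambda_0$, this follows from (P2). Suppose that \eqref{eq:image} holds for $\ell$ and that $\lambda_{\ell+1}<\lambda_0$. Then $\Delta_\ell+\lambda_\ell/2\le\lambda_{\ell+1}$. So $F^z_{J_{e_{\ell+1}},\lambda_{\ell+1}}(x)$ contains
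\[\Cond_2\big(F^z_{J_{e_\ell},\lambda_\ell}(x),\,w_{e_{\ell+1}}\big)\]
at a position that does not depend on $x$. The set $F^z_{J_{e_\ell},\lambda_\ell}(T_i)$ has size at least $2^{Ad-d-1}\ge2^{2C_0d}$. So (P3) gives \eqref{eq:image} for $\ell+1$.

\medskip\noindent\textbf{Case 1.} \emph{$\lambda_\ell=\tau$ for some $\ell$.}
By the choice of $p$, the value of $\iota$ strictly increases at position $p$ of $z$. So some $z'\in Z$ first differs from $z$ at position $p$. Let $Z'=\{z,z'\}$. Choose the advice with $e=e'=e_\ell$ and $\lambda=\tau$ that selects $u=z$ and $J=J_{e_\ell}$. Then $\varphi=F^z_{J_{e_\ell},\tau}$ and $d'=\tau$. Properties (a) and (c) are immediate, and (b) follows from \eqref{eq:image}.

\medskip\noindent\textbf{Case 2.} \emph{$\lambda_\ell>\tau$ for all $\ell$.}
Now $\lambda_{\ell+1}\le\Delta_\ell+\lceil\lambda_\ell/2\rceil\le\frac32\Delta_\ell+\frac12\lambda_\ell$. Since $\sum_\ell\Delta_\ell\le d$, summing gives
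\[\sum_{\ell\le R}\lambda_\ell\le2\lambda_0+3d\le4d.\]
For $\ell<R$, let $m_\ell=\iota_{e_{\ell+1}}-\iota_{e_{\ell+1}-1}$. The greedy rule gives $\iota_{e_{\ell+1}-1}-\iota_{e_\ell}<(C_0+1)\lambda_\ell$ for $\ell<R$, and $\iota_d-\iota_{e_R}<(C_0+1)\lambda_R$. Together with (P1), this yields
\[\sum_{\ell<R}m_\ell\ \ge\ \frac\mu2-4(C_0+1)d\ \ge\ \frac\mu4.\]
On the other hand, $\sum_{\ell<R}(\lambda_\ell+\Delta_\ell)\le5d$. Hence some $\ell<R$ satisfies
\begin{equation}\label{eq:heavy}
m_\ell\ge\frac{\mu}{20d}\,(\lambda_\ell+\Delta_\ell).
\end{equation}

Put $e=e_{\ell+1}-1$. Since $m_\ell>0$, the prefix $w_{e+1}$ is longer than $w_e$. So $J_e$ is the left half of $J_{e+1}$. Let $J^*$ be the right half. Form $Z'$ by taking one element of $Z$ for each possible value of $w_{e+1}$ given $w_e$. All elements of $Z'$ start with $w_e=z[J_e]$, and any two of them first differ inside $J^*$.

Choose the advice that uses height $e$ and moves to the left, with
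\[(e',\lambda)=\begin{cases}(e_\ell,\lambda_\ell)&\text{if }\lambda_\ell+e-e_\ell\le\lambda_0,\\(e,\lambda_0)&\text{otherwise.}\end{cases}\]
This advice is valid, and $d'\le\lambda_\ell+\Delta_\ell$ in both cases. Every pair from $Z'$ leads to $J=J_e$ and $u[J]=w_e$, which proves (a). The map $\varphi$ contains $F^z_{J_{e_\ell},\lambda_\ell}$ or equals $F^z_{J_e,\lambda_0}$. So (b) follows from \eqref{eq:image} or from (P2). Finally, (P4) and \eqref{eq:heavy} give
\[\log|Z'|\ \ge\ m_\ell-\tau\ \ge\ \frac{\mu d'}{20d}-d'\ \ge\ \frac{\mu d'}{40d},\]
since $\tau\le d'$ and $\mu\ge40d$. This proves (c), and also $|Z'|\ge2$.
\end{proof}

\subsection{Alternating Between Two Pairs}

\begin{algorithm}[H]
\caption{$\Phi_{x,x',y,y'}$}\label{alg:phi}
\textbf{Input:} Strings $x,x',y,y'\in\zo^n$.\\
\textbf{Output:} A map $\Phi:\zo^n\to\zo^L$.\\
\textbf{Subroutines and Parameters:} The procedure $\Step$. Put $d_{-1}=d_0$, and let $E_{-1}=E_0$ be the map that pads an $n$-bit string to length $2^{d_0}$.\par
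\medskip\hrule\medskip
\begin{enumerate}
\item Given a sequence of valid advice strings $\alpha_0,\alpha_1,\dots$, repeat the following for $i=0,1,\dots$ as long as $d_i\ge100\tau$.
\begin{itemize}
\item With $d=d_i$ and $a=d_{i-1}$, let $\varphi_i=\Step(E_i(x),E_i(x'),\alpha_i)$ if $i$ is even. If $i$ is odd, use $y,y'$ in place of $x,x'$.
\item Let $E_{i+1}=\varphi_i\circ E_{i-1}$, and let $2^{d_{i+1}}$ be its output length.
\end{itemize}
The result of the run is the last map defined.
\item Let $\Phi$ be the concatenation of the results over all valid advice sequences.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We have $d_{i+1}\le\lceil d_i/100\rceil\le d_i/80$. So a run has at most $\log k$ steps, and there are $2^{O(\log^2k)}$ advice sequences. Each result has length less than $2^{100\tau}$, so $L=2^{O(\tau)}$. To evaluate a result on an input $w$, compute $E_i$ on the five strings $x,x',y,y',w$ for $i=0,1,\dots$ in turn. Thus $\Phi$ is explicit.

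We now choose the advice step by step, postponing the choice of the four strings. We construct sets
\[S=S_0\supseteq S'_0\supseteq S_2\supseteq S'_2\supseteq\cdots
\qquad\text{and}\qquad
S=S'_{-1}\supseteq S_1\supseteq S'_1\supseteq S_3\supseteq\cdots.\]
The following conditions will hold before step $i$.
\begin{enumerate}
\item[(I1)] $E_i$ is injective on $S_i$, and $\log|S_i|\ge A\max\{d_{i-1},80d_i\}$.
\item[(I2)] $E_{i-1}$ is injective on $S'_{i-1}$, and $\log|S'_{i-1}|\ge2Ad_i$.
\end{enumerate}
They hold for $i=0$ because $k=80Ad_0$.

At step $i$, apply Lemma~\ref{lem:step} with
\[Z=E_i(S_i),\qquad T_1=E_{i-1}(S'_{i-1}),\qquad T_2=E_{i-1}(S).\]
Its hypotheses follow from (I1), (I2) and $T_1\subseteq T_2$. The lemma provides $\alpha_i$, $\varphi_i$ and $Z'$. Let $S'_i$ be the preimage of $Z'$ in $S_i$. Let $S_{i+1}\subseteq S'_{i-1}$ contain one preimage of each value in $E_{i+1}(S'_{i-1})=\varphi_i(T_1)$. By (b) and (I2),
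\[\log|S_{i+1}|\ge2Ad_i-d_i-1\ge Ad_i=A\max\{d_i,80d_{i+1}\},\]
which is (I1) for $i+1$. If the run continues, then $d_{i+1}>\tau$. In that case (c) and (I1) give
\[\log|S'_i|\ge\frac{80Ad_i\cdot d_{i+1}}{40d_i}=2Ad_{i+1},\]
which is (I2) for $i+1$.

When the run ends, choose distinct $x,x'$ from the last set $S'_i$ with $i$ even. Choose distinct $y,y'$ from the last set $S'_i$ with $i$ odd. Each of these sets has at least two elements. By nesting, the pair used at any step $i$ lies in $S'_i$, where $E_i$ is injective. By (a) and induction on $i$, Algorithm~\ref{alg:phi} with our advice therefore computes exactly the maps $\varphi_i$ that we chose.

Finally, (b) for $T_2$ gives $|E_{i+1}(S)|\ge|E_{i-1}(S)|/2^{d_i+1}$. Since $\sum_i(d_i+1)\le2d_0\le k/2$, the result of this run takes at least $2^{k/2}$ values on $S$. The same is then true of $\Phi$.
\end{proof}

\section{Zero-Error Dispersers and Rainbows}\label{sec:disp}

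\subsection{The Disperser}
We lengthen the output in the manner of Gabizon and Shaltiel \cite{GS12}, by letting a short output serve as the seed for a longer one.

\begin{lemma}\label{lem:xor}
Let $\Ext$ be a strong $(\kappa,1/4)$-extractor, and let $|T|\ge2^\kappa$. For some seed $s$, the map $(u,u')\mapsto\Ext(u,s)\oplus\Ext(u',s)$ is surjective on $T\times T$.
\end{lemma}
\begin{proof}
For some $s$, the output on the uniform distribution over $T$ is $1/4$-close to uniform. Then $\Ext(T,s)$ has density at least $3/4$, so it meets each of its translates.
\end{proof}

\begin{algorithm}[H]
\caption{$\Disp(x,x',y,y',u_1,\dots,u_7)$}
\textbf{Input:} Eleven $n$-bit strings.\\
\textbf{Output:} $\lfloor(1-\delta)\kappa\rfloor$ bits.\\
\textbf{Subroutines and Parameters:}
Let $\Ext_2$ be a strong $(\kappa,1/4)$-extractor on $n$ bits with $\lfloor(1-\delta)\kappa\rfloor$ output bits. Choose $A$ in Section~\ref{sec:param} so large that its seed length can be taken to be $k/4$.
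Let $\Phi=\Phi_{x,x',y,y'}$ be from Theorem~\ref{thm:four}.
Let $\Ext_1$ be a strong $(k/2,1/4)$-extractor on $L$ bits with $k/4$ output bits and seed length $\ell_1=O(\tau)$.
Let $\IExt$ be from Theorem~\ref{thm:three}, for length $L$ and entropy $k/2$.\par
\medskip\hrule\medskip
\begin{enumerate}
\item Let $s_1$ be the first $\ell_1$ bits of $\IExt(\Phi(u_1),\Phi(u_2),\Phi(u_3))$.
\item Let $s_2=\Ext_1(\Phi(u_4),s_1)\oplus\Ext_1(\Phi(u_5),s_1)$.
\item Output $\Ext_2(u_6,s_2)\oplus\Ext_2(u_7,s_2)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
Take $c$ so large that $c\log n\ge k$, and that $c\log n>n$ for the finitely many $n\geq2$ excluded in Section~\ref{sec:param}. Apply Theorem~\ref{thm:four} to a subset of $S$ of size $2^k$. This fixes $x,x',y,y'\in S$ with $|\Phi(S)|\ge2^{k/2}$.

Theorem~\ref{thm:three} applies because $\log^{12}L=O(\log^{24}k)\le k/2$. Its error $2^{-k^{\Omega(1)}}$ is less than $2^{-\ell_1}$. So $s_1$ takes every value as $u_1,u_2,u_3$ range over $S$. By Lemma~\ref{lem:xor}, one of these values lets $s_2$ take every value as $u_4,u_5$ range over $S$. By the same lemma, one of those values lets the output take every value as $u_6,u_7$ range over $S$.
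\end{proof}

\subsection{Rainbows}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Let $c$ be the constant of Theorem~\ref{thm:disp} for $\delta=1/2$, and let $r=\lceil2c+4\rceil C$. If $|S|=K$, then $S^r$ is a set of $K^r$ strings of length $rn$. Put $\kappa=\lfloor r\log K\rfloor$. For large $K$ we have $\kappa\ge c\log(rn)$ and $\lfloor\kappa/2\rfloor\ge C\log K$. Compose $\Disp$ with a surjection onto $K^C$ colors. This gives a function $\chi$ of $h=11r$ keys that takes all colors on $S^h$.

It remains to avoid repeated keys. Consider a sequence of $3h$ distinct keys $u_1,\dots,u_{3h}$. Since $(2h)!\ge h^h$, the relative order of the last $2h$ keys can encode an arbitrary map $\rho:[h]\to[h]$. Give the sequence the color $\chi(u_{\rho(1)},\dots,u_{\rho(h)})$. When $K\ge3h$, every tuple in $S^h$ arises in this way from distinct keys of $S$. The arity is $3h=O(C)$.
\end{proof}

\section{Implicit Search with a Constant Number of Probes}\label{sec:search}

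The passage from rainbows to search is due to Fiat and Naor \cite{FN93}. We include a proof in order to verify the running times. It needs a minimal perfect hash function of sublinear size, which standard methods provide.

\begin{lemma}\label{lem:hash}
Let $K$ be large, $n\le K^C$, and $S\subseteq\zo^n$ with $|S|=K$. In time $K^{O(C)}$ one can build an array of $o(K)$ words of $O(C\log K)$ bits that describes a function $\pi:\zo^n\to[K]$, bijective on $S$. Evaluating $\pi$ takes time $\poly(n)$ and reads $O(1)$ words.
\end{lemma}
\begin{proof}
View keys as integers. The product of their differences is less than $2^{nK^2}$, so some prime $p=K^{O(C)}$ keeps them distinct. Store $p$ and work with the residues.

Let $b=\lceil(\log K)^{1/3}\rceil$, and hash the keys into $\lceil K/b\rceil$ buckets using the universal family of \cite{CW79}. For some member of the family, the squares of the bucket sizes sum to at most $K(1+b)\le2bK$. Find one by exhaustive search and store it. Give each bucket an interval of $[K]$ whose length is the size of the bucket.

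At most $2K/b$ keys lie in buckets with more than $b^2$ keys. Store these keys, with their $\pi$-values, in a dictionary of Fredman, Koml\'os and Szemer\'edi \cite{FKS84}. It uses $O(K/b)$ words, is queried with $O(1)$ reads, and can be built by exhaustive search in time $\poly(p)$.

In each remaining bucket, some prime $p'\le(b^4\log p)^{O(1)}$ keeps the keys distinct. Store $p'$, the list of residues modulo $p'$, and the start of the bucket's interval. This takes $O(b^2\log\log K+\log K)$ bits, which fit in one word. A query outside $S$ may return any value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Let the array of Lemma~\ref{lem:hash} have $W=o(K)$ words. Theorem~\ref{thm:rainbow}, applied with a constant $O(C)$, gives an explicit $\lfloor K/2\rfloor$-rainbow of arity $q=O(C)$ with a color for each possible word. For large $K$ we have $qW\le K/4$.

Start with the table $T$ in which each $x\in S$ occupies cell $\pi(x)$. Divide the first $qW$ cells into $W$ groups of $q$ cells, and call the keys in all later cells \emph{spare}. For each group in turn, find $q$ unused spare keys whose color, in some order, is the corresponding word of the array. Swap them into the group in that order. At least $K/2$ unused spare keys remain at all times, so such a sequence exists. Exhaustive search finds it in time $K^{O(C)}$.

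Any word of the array can now be read with $q$ probes. Hence $\pi$ can be evaluated with $O(q)$ probes. Given a query $x$, probe $y=T[\pi(x)]$ and then probe $T[\pi(y)]$. Each key took part in at most one swap. If $x\in S$ was not moved, the first probe finds it. If it was swapped, then $y$ is its partner and the second probe finds it. If neither probe finds $x$, then $x\notin S$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have made constant-probe implicit search explicit throughout the range $n\le K^{O(1)}$ in which Fiat and Naor proved it possible. Two questions remain. First, does Theorem~\ref{thm:disp} hold for a constant number of different sets, or even for two? This would require another way to name the last cut in Lemma~\ref{lem:step}. Second, is a constant number of probes possible for some key length $n=K^{\omega(1)}$, explicitly or not? Our condensers need entropy $\Omega(\log n)$, and so they do not address this range.

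\end{document}
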